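\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\py}{\partial_y}
\newcommand{\T}{\mathsf T}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\title[Exact cones of decay]{The exact cones of energy decay for small solutions of the one-dimensional Hamiltonian ABCD system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the space-time cones in which all small $H^1\times H^1$ solutions of the Hamiltonian $abcd$ system decay, for every $a,c<0$ and $b=d>0$. Let $V$ be the closure of the set of linear group velocities. First, a solution of size $\ve$ tends to zero, in the energy norm, in the whole region $\dist(x/t,V)>C\ve$. Second, in the absence of surface tension it tends to zero in $|x|>(1+C\ve^{4/3})|t|$, and the exponent $\frac43$ is optimal. Third, every open cone meeting $V$ retains energy of some arbitrarily small solution of the nonlinear system. This establishes the duality between energy decay and plane wave regions suggested by Kwak and Mu\~noz. The decay results come from a nonlocal virial functional whose variation is governed by the group velocity itself. The converse comes from a Gevrey WKB construction.
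\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
This paper deals with the large time behavior of real-valued solutions $U=(\eta,u)$ to
\begin{equation}\label{abcd}
\begin{aligned}
&(1-b\px^2)\pt\eta+\px\big(a\px^2u+u+u\eta\big)=0,\qquad (t,x)\in\R\times\R,\\
&(1-d\px^2)\pt u+\px\big(c\px^2\eta+\eta+\tfrac12u^2\big)=0,
\end{aligned}
\end{equation}
the family of long wave models derived by Bona, Chen and Saut \cite{BCS1,BCS2}. We always work in the Hamiltonian case
\begin{equation}\label{Ham}
a,c<0,\qquad b=d>0.
\end{equation}
When surface tension is neglected, the derivation also imposes
\begin{equation}\label{NST}
a+b+c+d=\tfrac13,
\end{equation}
and hence $b>\frac16$. We assume \eqref{NST} only where we say so.

For $\Omega\subset\R$ put $\|U\|_\Omega^2:=\int_\Omega(\eta^2+\eta_x^2+u^2+u_x^2)$, and let $\|U\|:=\|U\|_\R$. The flow conserves the energy and the momentum,
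\[
E=\frac12\int\big(u^2-au_x^2+\eta^2-c\eta_x^2+u^2\eta\big),\qquad \int(u\eta+bu_x\eta_x).
\]
By \cite{BCS2}, small data in $H^1\times H^1$ generate a unique global solution. It depends continuously on the data, keeps any additional Sobolev regularity, and satisfies
\begin{equation}\label{bound}
\|U(t)\|\simeq\|U(0)\|,\qquad t\in\R.
\end{equation}
These are the solutions considered below.

\subsection{Scattering and decay}
Quadratic terms are of long range in one dimension, and no scattering theory for \eqref{abcd} is available in the energy space. The known results give decay in parts of space-time. Set
\[
J_v(t):=\big\{x:\ |x-v|t||<|t|/\log^2|t|\big\}.
\]
Under \eqref{NST}, Kwak, Mu\~noz, Poblete and Pozo \cite{KMPP} showed that $\|U(t)\|_{J_0(t)}\to0$ for small solutions if $3b(a+c)+2b^2<8ac$. Kwak and Mu\~noz \cite{KM} then obtained the following.
\begin{enumerate}
\item Decay in $J_0(t)$ holds for a larger set of \emph{refined dispersion-like} parameters. For $a=c$ this set is $b>\frac3{16}$.
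\item Decay in $J_v(t)$ holds, for one speed $|v|<1$ at a time, if $b$ is large enough in terms of $v$. For $a=c$ the condition is $|v|<1-\frac2{9b}$.
\item Decay in $|x|>\sigma t$ holds for every $\sigma>3$, and for smaller $\sigma$ under conditions on the parameters. For $a=c$ one can take any $\sigma>1$ if $b\le\frac{3+\sqrt3}{12}$. For larger $b$ one needs $\sigma>\sigma_0(b)$, where $\sigma_0(b)$ increases from $1$ to $2$.
\end{enumerate}
To our knowledge these are the best ranges of parameters and speeds so far. Maul\'en, Mu\~noz and Poblete \cite{MMP} extended (1) to a variable bottom, on a slightly wider interval of length $o(t)$ and for the same parameters. Radial solutions in two dimensions are treated in \cite{KM2D} when $-a,-c>b/9$. All these works use virial functionals, following Martel and Merle \cite{MM}. See \cite{KMBBM} for the BBM equation.

\section{New results}

Several questions are raised in \cite{KM}.
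\begin{itemize}
\item Is the region of energy decay exactly the complement of the region swept by linear plane waves? Even for $a=c$, nothing was known in the sectors $\max(0,1-\frac2{9b})<|x/t|<1-\frac3{16b}$ and $1<|x/t|<\sigma_0(b)$.
\item Can the thin intervals $J_v(t)$ be replaced by a full interior cone?
\item What happens with surface tension?
\end{itemize}
We answer these three questions. Two definitions are needed.

\begin{definition}[Plane wave velocities]
Let
\[
\omega(k):=\frac{k\sqrt{(1-ak^2)(1-ck^2)}}{1+bk^2},\qquad v_*:=\inf_\R\omega',\qquad v^*:=\sup_\R|\omega'|.
\]
The closure of $\{\pm\omega'(k):k\in\R\}$ is denoted by $V$. Since $\omega'(0)=1$,
\[
V=\{v:\ \max(v_*,0)\le|v|\le v^*\}.
\]
\end{definition}

\begin{definition}[Decay velocities]
An open set $I\subset\R$ is a \emph{set of decay velocities} if for every compact $K\subset I$ there is $\ve>0$ such that $\|U(0)\|<\ve$ implies $\|U(t)\|_{tK}\to0$ as $t\to+\infty$.
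\end{definition}

\begin{theorem}[Classification of the cones of decay]\label{TH0}
Assume \eqref{Ham}. An open set $I\subset\R$ is a set of decay velocities if and only if $I\cap V=\emptyset$.

If \eqref{NST} also holds, then $v^*=1$, and $v_*>0$ if and only if
\begin{equation}\label{criterion}
b\ge\frac29\qquad\text{or}\qquad108\rho^2+9(3+6\beta-\beta^2)\rho>4\beta^3,
\end{equation}
where $\rho:=ac/b^2$ and $\beta:=\frac2{3b}-3$. If moreover $a=c$, then $v_*=1-\frac3{16b}$.
\end{theorem}

\begin{remark}
Under \eqref{NST}, small solutions therefore decay in some cone $|x|<vt$, $v>0$, exactly when \eqref{criterion} holds. This set contains the parameters of \cite{KMPP,KM} (Remark \ref{compare}) and is strictly larger. For instance, it contains all admissible $(a,c)$ for $b=\frac29$, while the conditions of \cite{KM} fail there when $a$ is close to $0$.
\end{remark}

The ``if'' part of Theorem \ref{TH0} holds in a quantitative form.

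\begin{theorem}[Decay outside the plane wave region]\label{TH1}
Assume \eqref{Ham}. There are $C_0,\ve_0>0$ such that, if $\ve:=\|U(0)\|<\ve_0$, then
\[
\lim_{t\to\pm\infty}\|U(t)\|_{\Omega(t)}=0,\qquad\Omega(t):=\{x:\ \dist(x/t,V)>C_0\ve\}.
\]
\end{theorem}

At the light cone we find the optimal order of the margin.

\begin{theorem}[Sharp exterior decay]\label{TH2}
Assume \eqref{Ham} and \eqref{NST}. There are $C_0,c_0,\ve_0>0$ such that, if $\ve:=\|U(0)\|<\ve_0$, then
\[
\lim_{t\to\pm\infty}\|U(t)\|_{\{|x|>(1+C_0\ve^{4/3})|t|\}}=0.
\]
On the other hand, there are solitary waves of arbitrarily small norm $\ve>0$ whose speed exceeds $1+c_0\ve^{4/3}$.
\end{theorem}

These solitary waves are known \cite{Dinvay}; the new part of Theorem \ref{TH2} is the matching decay statement. Our last result gives the ``only if'' part of Theorem \ref{TH0}.

\begin{theorem}[Absence of decay inside the plane wave region]\label{TH3}
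Assume \eqref{Ham} and $(a,c)\ne(-b,-b)$. Let $I$ be an open interval meeting $V$, and let $\ve>0$. There is a solution of \eqref{abcd} with $\|U(0)\|<\ve$ such that
\[
\lim_{t\to+\infty}\|U(t)\|_{\R\setminus tI}=0,\qquad\liminf_{t\to+\infty}\|U(t)\|_{tI}>0.
\]
\end{theorem}

\begin{remark}[What remains open]
Our classification concerns cones. It does not decide whether all small solutions decay in the thin interval $J_v(t)$ when $v\in V$. In particular, decay in $J_0(t)$ when $v_*\le0$, also asked in \cite{KM}, remains open. Heuristically it may fail, since the envelope of a wave packet obeys a cubic Schr\"odinger equation, which in the focusing case has finite mass solutions with anomalously slow decay \cite{BM}. Nor do we claim that the margin $C_0\ve$ is optimal at $|v|=v_*$.
\end{remark}

The proofs of Theorems \ref{TH1} and \ref{TH2} keep the scheme of \cite{KMPP,KM}: a localized momentum inside and a localized energy outside. The difference is that we localize after conjugating by suitable Fourier multipliers. The quadratic part of each variation then has symbol $\omega'$, so that no coefficients need to be adjusted. Commutators are computed with an identity for $\tanh$ known from the Howland--Kato problem \cite{Kato,HK}.

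For Theorem \ref{TH3} we prescribe the behavior at $t=+\infty$, with a logarithmic phase correction as in \cite{Ozawa}. The wave has amplitude $t^{-1/2}$, so the energy estimate lets errors grow like $e^{C\sqrt t}$. Three-wave resonances, which occur for small $|a|,|c|$, obstruct the usual normal form. We construct instead an approximate solution with error about $e^{-t^{4/7}}$. The idea of beating an instability by an exponentially accurate expansion appears, on bounded slow time scales, in \cite{Gerard,DHSZ}. Our norms are in the spirit of the formal norms of \cite{BK}.

\subsection*{Organization of this paper}
Section \ref{sec:pre} collects the facts on the group velocity and on commutators. Theorems \ref{TH1}, \ref{TH2} and \ref{TH3} are proved in Sections \ref{sec:TH1}, \ref{sec:TH2} and \ref{sec:TH3}. Theorem \ref{TH0} is deduced at the end.

\section{Preliminaries}\label{sec:pre}

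\subsection{Stretching and change of unknowns}
Dilating $t$ and $x$ by the same factor $\sqrt b$ does not change velocities. We may therefore replace $(a,b,c,d)$ in \eqref{abcd} and in $\omega$ by $(-\alpha,1,-\gamma,1)$, where $\alpha:=-a/b$ and $\gamma:=-c/b$. Constants may depend on $\alpha,\gamma$. Condition \eqref{NST} gives
\[
\kappa:=1-\frac{\alpha+\gamma}2=\frac1{6b}>0.
\]
The system is invariant under $(t,u)\mapsto(-t,-u)$ and under $(x,u)\mapsto(-x,-u)$. It is thus enough to treat $t\to+\infty$ and one of the two exterior regions.

Put $D=-i\px$ and
\[
m_\alpha(\xi):=(1+\alpha\xi^2)^{1/2},\qquad s(\xi):=\frac{m_\alpha(\xi)m_\gamma(\xi)}{1+\xi^2},\qquad\text{so that }\ \omega(\xi)=\xi s(\xi).
\]
We use the same letter for a symbol and its multiplier. In terms of
\[
p:=m_\alpha u,\quad q:=m_\gamma\eta,\quad P:=p+m_\alpha^{-1}(u\eta),\quad Q:=q+\tfrac12m_\gamma^{-1}(u^2),
\]
the system and its energy read
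\begin{equation}\label{pq}
q_t=-i\omega P,\qquad p_t=-i\omega Q,\qquad E=\frac12\int(p^2+q^2+u^2\eta).
\end{equation}
The operator $i\omega=\px s$ is real and skew-adjoint for the $L^2$ product $\langle\cdot,\cdot\rangle$.

\subsection{The group velocity}
With $\mu=k^2$, logarithmic differentiation gives
\begin{equation}\label{omegaprime}
\frac{\omega'(k)}{s(k)}=1+\frac{\alpha\mu}{1+\alpha\mu}+\frac{\gamma\mu}{1+\gamma\mu}-\frac{2\mu}{1+\mu}=\frac{\Pi(\mu)}{(1+\mu)(1+\alpha\mu)(1+\gamma\mu)},
\end{equation}
where $\Pi(\mu):=\alpha\gamma(\mu^3+3\mu^2)+(2\alpha+2\gamma-1)\mu+1$.

\begin{lemma}\label{lem:group}
Under \eqref{NST},
\begin{equation}\label{gap}
|\omega'(k)|\le s(k)\le1-\frac{\kappa k^2}{1+k^2},
\end{equation}
and the assertions on $v^*$ and $v_*$ in Theorem \ref{TH0} hold.
\end{lemma}

\begin{proof}
The middle expression in \eqref{omegaprime} exceeds $-1$. It is at most $1$ because $z\mapsto z\mu/(1+z\mu)$ is concave and increasing, and $\alpha+\gamma<2$. Also $m_\alpha m_\gamma\le1+(1-\kappa)\mu$. This proves \eqref{gap}, and hence $v^*=1$.

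Since $\omega'\to\sqrt{\alpha\gamma}>0$ at infinity, $v_*>0$ if and only if $\Pi(\mu)=\rho\mu^3+3\rho\mu^2-\beta\mu+1$ is positive on $[0,\infty)$. This is clear if $\beta\le0$, that is, if $b\ge\frac29$. If $\beta>0$, Descartes' rule shows that $\Pi$ has exactly one negative root. Positivity then means that the discriminant
\[
-\rho\big(108\rho^2+9(3+6\beta-\beta^2)\rho-4\beta^3\big)
\]
is negative. Finally, for $\alpha=\gamma=1-\frac1{6b}$,
\[
\omega'(k)=\frac{9\alpha-1}8+\frac{(1-\alpha)(\mu-3)^2}{8(1+\mu)^2},\qquad\frac{9\alpha-1}8=1-\frac3{16b}.\qedhere
\]
\end{proof}

\begin{remark}\label{compare}
The interior results of \cite{KMPP,KM} rest on the positivity of two quadratic forms, with symbols $\mathsf A(\mu)=\sum_{j=1}^4A_j\mu^{j-1}$ and $\mathsf B(\mu)=\sum_{j=1}^4B_j\mu^{j-1}$ in the notation of \cite[Section 3]{KM}. For every value of their free parameter, one has
\[
(1+\gamma\mu)\mathsf A+(1+\alpha\mu)\mathsf B=(1+\mu)\Pi .
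\]
Their hypotheses therefore imply $v_*>0$.
\end{remark}

\subsection{Weights and commutators}
Fix $r_0:=\frac12\min(1,\alpha^{-1/2},\gamma^{-1/2})$. Write $m\in S^j$ if $m$ is holomorphic in $|\operatorname{Im}\xi|<r_0$ and satisfies there $|m^{(l)}(\xi)|\lesssim(1+|\xi|)^{j-l}$ for $l=0,1,2$. Thus $\omega,m_\alpha\in S^1$, $m_\alpha^{-1}\in S^{-1}$ and $s^{\pm1/2}\in S^0$. For $x_0\in\R$ and large $L$, let
\[
\vp=\vp_{x_0}:=\tanh\frac{x-x_0}L,\qquad\zeta=\zeta_{x_0}:=\sqrt{\vp'}=L^{-1/2}\sech\frac{x-x_0}L.
\]

\begin{lemma}\label{lem:comm}
Let $m\in S^j$ with $j\le1$. Uniformly in $x_0$ and in large $L$:
\begin{enumerate}
\item[(a)] $i[m(D),\vp]=\zeta\,m^L(D)\,\zeta$, where $m^L(\xi):=\frac12\int_{-1}^1m'(\xi+i\sigma/L)\,d\sigma$. In particular, $|m^L|\lesssim(1+|\xi|)^{j-1}$ and $|m^L-m'|\lesssim L^{-1}$ on $\R$.
\item[(b)] $\|\zeta\,m(D)f-m(D)(\zeta f)\|_{L^2}\lesssim L^{-1}\|\zeta f\|_{L^2}$.
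\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=(x-x_0)/L$. On test functions, a shift of contour gives $e^{\pm z}m(D)e^{\mp z}=m(D\pm i/L)$. Consequently,
\begin{align*}
\cosh z\,[m(D),\tanh z]\cosh z&=\tfrac12\big(m(D-i/L)-m(D+i/L)\big),\\
\sech z\;m(D)\cosh z&=\sum_\pm\tfrac12(1\pm\tanh z)\,m(D\mp i/L).
\end{align*}
The first identity is (a). The second gives (b), since $m'$ is bounded in the strip. The general case follows by density.
\end{proof}

Let $\ve=\|U(0)\|$ be small. We introduce the local quantities
\[
W=W(t,x_0):=\|\zeta p\|_{L^2}^2+\|\zeta q\|_{L^2}^2,\qquad N:=\ve\|\zeta u\|_{L^\infty}.
\]
By Lemma \ref{lem:comm}(b), $|\zeta'|\le\zeta/L$ and \eqref{bound}, for $L$ large we have
\begin{gather}
W\simeq\|\zeta u\|_{H^1}^2+\|\zeta\eta\|_{H^1}^2\simeq\int\zeta^2(u^2+u_x^2+\eta^2+\eta_x^2),\label{Wequiv}\\
\|\zeta u\eta\|_{L^2}+\|\zeta u^2\|_{L^2}+\|\zeta(P-p)\|_{L^2}+\|\zeta(Q-q)\|_{L^2}\lesssim N\lesssim\ve W^{1/2}.\label{Nbound}
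\end{gather}

\section{Decay outside the plane wave region: Proof of Theorem \ref{TH1}}\label{sec:TH1}

In this section and the next, $\ve>0$ is small and $L:=\ve^{-2}$. We compute with smooth solutions. The resulting inequalities, integrated in time, extend to $H^1\times H^1$ by approximation.

\subsection{Virial identities}
Put $\tilde p:=s^{-1/2}p$ and $\tilde q:=s^{-1/2}q$. The momentum equals $\int\tilde p\tilde q$. Define
\[
\mathcal E(t,x_0):=\frac12\int\vp_{x_0}(p^2+q^2+u^2\eta),\qquad\mathcal H(t,x_0):=\int\vp_{x_0}\,\tilde p\,\tilde q .
\]

\begin{proposition}\label{prop:virial}
Let $|v|\le v^*+1$, and evaluate $\mathcal E,\mathcal H,\zeta,W,N$ at the moving point $x_0+vt$. Then
\begin{align}
\frac{d\mathcal E}{dt}&=\langle\zeta p,\omega'(D)\zeta q\rangle-\frac v2W+O\big(L^{-1}W+NW^{1/2}\big),\label{dE}\\
\frac{d\mathcal H}{dt}&=\frac12\langle\zeta\tilde p,\omega'(D)\zeta\tilde p\rangle+\frac12\langle\zeta\tilde q,\omega'(D)\zeta\tilde q\rangle-v\langle\zeta\tilde p,\zeta\tilde q\rangle+O(\ve W).\label{dH}
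\end{align}
\end{proposition}

\begin{proof}
We have $\pt\vp=-v\zeta^2$. In $d\mathcal E/dt$ this contributes $-\frac v2W+O(NW^{1/2})$. Since $u_t=m_\alpha^{-1}p_t$ and $\eta_t=m_\gamma^{-1}q_t$, the remaining terms are
\begin{equation}\label{rest}
\langle\vp P,p_t\rangle+\langle\vp Q,q_t\rangle+\big\langle[m_\alpha^{-1},\vp](u\eta),p_t\big\rangle+\tfrac12\big\langle[m_\gamma^{-1},\vp](u^2),q_t\big\rangle.
\end{equation}
By \eqref{pq}, Lemma \ref{lem:comm}(a) and \eqref{Nbound}, the first two add up to
\[
\langle P,i[\omega,\vp]Q\rangle=\langle\zeta P,\omega^L\zeta Q\rangle=\langle\zeta p,\omega'\zeta q\rangle+O(L^{-1}W+NW^{1/2}).
\]
The third equals $\langle-i(m_\alpha^{-1})^L(\zeta u\eta),\zeta p_t\rangle$. By Lemma \ref{lem:comm}(b), $\zeta p_t=-i\omega(\zeta Q)+O_{L^2}(L^{-1}W^{1/2})$. The symbols $(m_\alpha^{-1})^L$ and $\omega\,(m_\alpha^{-1})^L$ are bounded, so this term is $O(NW^{1/2})$. The last term of \eqref{rest} is handled in the same way. This proves \eqref{dE}.

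For \eqref{dH}, let $n_\alpha:=i\xi s^{1/2}m_\alpha^{-1}\in S^0$, and define $n_\gamma$ likewise. These operators are real and skew-adjoint. They satisfy $n_\alpha\tilde p=u_x$, $n_\gamma\tilde q=\eta_x$, and
\[
\tilde q_t=-i\omega\tilde p-n_\alpha(u\eta),\qquad\tilde p_t=-i\omega\tilde q-\tfrac12n_\gamma(u^2).
\]
Also $\|\zeta\tilde p\|_{L^2}^2+\|\zeta\tilde q\|_{L^2}^2\simeq W$ by Lemma \ref{lem:comm}(b). The linear terms contribute $\frac12\langle\tilde p,i[\omega,\vp]\tilde p\rangle+\frac12\langle\tilde q,i[\omega,\vp]\tilde q\rangle$. By Lemma \ref{lem:comm}(a) this gives the first two terms of \eqref{dH}, up to $O(L^{-1}W)$. The third comes from $\pt\vp$. The nonlinear terms contribute
\[
\int\vp\big(u_xu\eta+\tfrac12\eta_xu^2\big)+\big\langle[n_\alpha,\vp]\tilde p,u\eta\big\rangle+\tfrac12\big\langle[n_\gamma,\vp]\tilde q,u^2\big\rangle .
\]
The integral equals $-\frac12\int\zeta^2u^2\eta$. By Lemma \ref{lem:comm}(a) and \eqref{Nbound}, all three terms are $O(\ve W)$.
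\end{proof}

\subsection{Local energy}
By \eqref{Nbound}, $-\partial_{x_0}\mathcal E=\frac12\int\zeta^2(p^2+q^2+u^2\eta)\simeq W$. Moreover $\mathcal E(t,+\infty)=-E$ does not depend on $t$. For $x_1+L\le x_2\le+\infty$ and $x\in(x_1,x_2)$ we have $\int_{x_1}^{x_2}\zeta_{x_0}^2(x)\,dx_0\ge\tanh1$. Hence \eqref{Wequiv} yields
\begin{equation}\label{local}
\|U(t)\|_{(x_1,x_2)}^2\lesssim\int_{x_1}^{x_2}W(t,x_0)\,dx_0\simeq\mathcal E(t,x_1)-\mathcal E(t,x_2).
\end{equation}

\subsection{The exterior region}
We use the monotonicity argument of \cite{MM}.

\begin{lemma}\label{lem:mono}
Suppose that $t\mapsto\mathcal E(t,x_0+vt)$ is nonincreasing for every $x_0$. Then $\|U(t)\|_{(v't,\infty)}\to0$ for every $v'>v$.
\end{lemma}

\begin{proof}
Given $t>0$, take $x_0=(v'-v)t$. By \eqref{local},
\[
\|U(t)\|_{(v't,\infty)}^2\lesssim\mathcal E(t,v't)+E\le\mathcal E\big(0,(v'-v)t\big)+E .
\]
The right side tends to $0$ by dominated convergence.
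\end{proof}

By \eqref{dE} and \eqref{Nbound}, $d\mathcal E/dt\le\big(\frac12(v^*-v)+C\ve\big)W$. Lemma \ref{lem:mono} thus applies with $v=v^*+2C\ve$. It gives decay in $x>(v^*+C_0\ve)t$ for any $C_0>2C$.

\subsection{The interior region}
Let $v_1:=v_*-C_0\ve$. If $v_1\le0$, there is nothing more to prove. Otherwise, for $|v|\le v_1$ and $C_0$ large, \eqref{dH} gives
\[
\frac d{dt}\mathcal H(t,vt)\ge\frac{v_*-|v|}2\big(\|\zeta\tilde p\|_{L^2}^2+\|\zeta\tilde q\|_{L^2}^2\big)-C\ve W\gtrsim\ve W(t,vt).
\]
Since $|\mathcal H|\lesssim\ve^2$, we obtain
\begin{equation}\label{integrated}
\sup_{|v|\le v_1}\int_0^\infty W(t,vt)\,dt\lesssim\ve .
\end{equation}
Consider the energy in the cone, $F(t):=\mathcal E(t,-v_1t)-\mathcal E(t,v_1t)\ge0$. By \eqref{dE}, $|F'(t)|\lesssim W(t,-v_1t)+W(t,v_1t)$, which is integrable. Hence $F$ has a limit at $+\infty$. Averaging \eqref{integrated} in $v$, we find
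\[
\int_1^\infty\frac{F(t)}t\,dt\simeq\int_{-v_1}^{v_1}\int_1^\infty W(t,vt)\,dt\,dv<\infty .
\]
The limit is therefore $0$, and \eqref{local} gives $\|U(t)\|_{(-v_1t,v_1t)}\to0$. Theorem \ref{TH1} is proved.

\section{Sharp exterior decay: Proof of Theorem \ref{TH2}}\label{sec:TH2}

\subsection{A refined energy estimate}
Let $Y:=\|D(1+D^2)^{-1/2}\zeta p\|_{L^2}^2+\|D(1+D^2)^{-1/2}\zeta q\|_{L^2}^2$. By \eqref{gap},
\[
\langle\zeta p,\omega'(D)\zeta q\rangle\le\tfrac12W-\tfrac\kappa2Y .
\]
Lemma \ref{lem:comm}(b) gives $m_\alpha(\zeta u)=\zeta p+O_{L^2}(L^{-1}W^{1/2})$, and so $\|(\zeta u)_x\|_{L^2}\lesssim Y^{1/2}+L^{-1}W^{1/2}$. Using $\|f\|_{L^\infty}^2\le\|f\|_{L^2}\|f_x\|_{L^2}$ and $L=\ve^{-2}$, we get
\[
NW^{1/2}\lesssim\ve W^{3/4}Y^{1/4}+\ve^2W .
\]
Young's inequality and \eqref{dE} now yield
\[
\frac{d\mathcal E}{dt}\le\Big(\frac{1-v}2+C\ve^{4/3}\Big)W .
\]
The decay statement follows from Lemma \ref{lem:mono} with $v=1+2C\ve^{4/3}$.

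\subsection{Solitary waves}
For completeness we give the perturbation argument, following \cite{FP,Dinvay}. Let $B$ be the symmetric bilinear map with $B(U,U)=(u\eta,\frac12u^2)$. For $v^2=1+\delta^2$, the function $\delta^2R(\delta(x-vt))$ is a solution if $R=M_\delta(D)B(R,R)$, where
\[
M_\delta(\xi):=\frac{\delta^2}{(v^2-s(k)^2)(1+k^2)^2}\begin{pmatrix}v(1+k^2)&1+\alpha k^2\\1+\gamma k^2&v(1+k^2)\end{pmatrix},\qquad k=\delta\xi .
\]
We have $s(k)^2=1-2\kappa k^2+O(k^4)$, and $|M_\delta(\xi)|\lesssim\xi^{-2}+\delta^2$ by \eqref{gap}. Hence, as $\delta\to0$, $M_\delta$ converges uniformly on $\R$ to $M_0=(1+2\kappa\xi^2)^{-1}\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$.

The limit equation has the solution $R_0=(\chi,\chi)$ with $\chi=\sech^2(x/\sqrt{8\kappa})$. Its linearization at $R_0$ is a compact perturbation of the identity on $H^1\times H^1$. The kernel consists of the pairs $(g,g)$ with $g-2\kappa g''=3\chi g$, that is, with $g\in\R\chi'$. It is thus trivial on even functions. The implicit function theorem gives even solutions $R_\delta\to R_0$ in $H^1\times H^1$. The corresponding waves have norm $\ve\simeq\delta^{3/2}$, and $v-1\simeq\delta^2\simeq\ve^{4/3}$. Theorem \ref{TH2} is proved.

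\section{Absence of decay: Proof of Theorem \ref{TH3}}\label{sec:TH3}

With $\Lambda:=1-\px^2$ and $\Lambda_\alpha:=1-\alpha\px^2$, we write the system as
\[
\mathcal F(U):=\mathcal L(\pt,\px)U+\px B(U,U)=0,\qquad\mathcal L(\pt,\px):=\begin{pmatrix}\Lambda\pt&\Lambda_\alpha\px\\\Lambda_\gamma\px&\Lambda\pt\end{pmatrix}.
\]

\subsection{Choice of the carrier wave}
After a reflection in $x$ if necessary, the open set $\{k>0:\omega'(k)\in I\}$ is nonempty. Since $(\alpha,\gamma)\ne(1,1)$, the analytic function $s$ is not constant. Hence each of the conditions
\begin{equation}\label{generic}
\omega''(k_0)\ne0,\quad\omega'(k_0)\ne\pm1,\quad s(k_0)^2\ne\alpha\gamma,\quad s(nk_0)\ne s(k_0)\ \ (n=2,3,\dots)
\end{equation}
fails only on a countable set. (If $s(nk)\equiv s(k)$, then $s(k)=\lim_js(n^{-j}k)=1$.) Fix $k_0>0$ satisfying \eqref{generic} and $\omega'(k_0)\in I$.

Let $k=k(y)$ be the local inverse of $\omega'$ with $k(\omega'(k_0))=k_0$. Let $K\subset I\setminus\{\pm1\}$ be a small compact interval centered at $\omega'(k_0)$. Note that $s(nk)^2\to\alpha\gamma$ as $n\to\infty$, uniformly for complex $k$ near $k_0$. We may therefore assume that, on a complex neighborhood of $K$, the function $k$ is holomorphic and
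\begin{equation}\label{nonres}
|k|\gtrsim1,\qquad|1+n^2k^2|\gtrsim n^2,\qquad|s(nk)^2-s(k)^2|\gtrsim1\qquad(n\ge2).
\end{equation}
From now on $\omega$ stands for $\omega(k(y))$ in coefficients. Set
\[
\phi:=yk-\omega,\qquad r:=m_\gamma(k)/m_\alpha(k),\qquad\mathbf e:=(1,r).
\]
Then $\phi'=k$, and $t\phi(x/t)$ has space derivative $k$ and time derivative $-\omega$.

Let $\mathcal G$ be the class of $g\in C^\infty(K)$ with $|g^{(m)}|\le C^{m+1}m!^{6/5}$ for some $C$ and all $m$. It is an algebra, stable under differentiation, and it contains the analytic functions. Fix a real $A_0\in C^\infty(\R)$, not identically zero, supported in $K$ and of class $\mathcal G$. Put $A:=\delta A_0$.

\begin{proposition}\label{prop:wave}
There is a real analytic function $\Gamma$ on $K$ with the following property. For all small $\delta>0$ there is a global solution $U$ with $\|U(0)\|\lesssim\delta$ such that, with $y=x/t$ and $G:=\Gamma A^2$,
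\begin{equation}\label{asym}
\Big\|U(t)-\frac2{\sqrt t}A(y)\,\mathbf e(y)\cos\big(t\phi(y)+G(y)\log t\big)\Big\|=O\Big(\frac{\log^2t}{\sqrt t}\Big),\qquad t\to+\infty.
\end{equation}
\end{proposition}

The leading term in \eqref{asym} is supported in $tK$. Since $\phi'\ne0$, its squared $L^2$ norm tends to $2\int A^2|\mathbf e|^2\,dy>0$. Hence Proposition \ref{prop:wave} implies Theorem \ref{TH3}.

\subsection{An algebra of formal series}
We use the symbols $h$ and $\ell$ for $t^{-1/2}$ and $\log t$, and consider formal series
\[
f=\sum_{j\ge0}\ \sum_{l=0}^j\ \sum_{n\in\mathbb Z}f_{jln}(y)\,h^j\ell^le^{in\theta},\qquad f_{jln}\in C^\infty(\R).
\]
We call $j$ the \emph{degree} and $n$ the \emph{mode}. We write $f^{(j)}$ for the part of degree $j$, and $f_n$ for the coefficient of $e^{in\theta}$. For $0<\lambda\le1$ and $w:=1+|y|$, let $\cA$ be the Banach space with norm
\[
\|f\|_\cA:=\sum_{j,l,n}\sum_{m\ge0}4^lc_{jm}\|w^{m+3/4}\py^mf_{jln}\|_{L^\infty},\qquad c_{jm}:=\frac{\lambda^j\,j!^{1/2}}{(j+m)!^{5/4}} .
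\]
Let $\cA_K$ be the closed subspace of series whose coefficients are supported in $K$. The same notation is used for vector-valued series.

The operator $t\pt$ at fixed $y$ and $\theta$ is denoted by $\T$. In degree $j$ it equals $-\frac j2+\partial_\ell$. We also define
\[
\mathcal T:=1-\T+(y-\mathsf S)\py,\qquad\mathsf S:=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]

\begin{lemma}\label{lem:alg}
The following hold, with constants independent of $\lambda$ and $j$.
\begin{enumerate}
\item[(a)] $\cA$ is a Banach algebra and $\cA_K$ is an ideal. Multiplication by $h$ is bounded on $\cA$. Multiplication by $g\in\mathcal G$ is bounded on $\cA_K$, with norm at most $\sum_mm!^{-5/4}\sup_Kw^m|g^{(m)}|$.
\item[(b)] In degree $j$, we have $\|\T\|\le j$, $\|\T^{-1}\|\le4/j$ for $j\ge1$, and $\|\mathcal T^{-1}\|\lesssim(1+j)^{-1}$.
\item[(c)] Let $M=h^{2\nu}\ell^{e_1}\T^{e_2}\py^{e_3}$, with $\nu\ge1$ and $e:=e_1+e_2+e_3\le\nu+1$. If $f$ is homogeneous of degree $j$, then
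\[
\|Mf\|_\cA\le C_\nu\lambda^2(1+j)^{e-\nu}\|f\|_\cA .
\]
In particular, $\T^{-1}M$ and $\mathcal T^{-1}M$ have norm $O(\lambda^2)$ on $\cA$, and so does $M$ if $e\le\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $j=j_1+j_2$ and $m=m_1+m_2$. Vandermonde's inequality $\binom m{m_1}\binom j{j_1}\le\binom{j+m}{j_1+m_1}$ gives $\binom m{m_1}c_{jm}\le c_{j_1m_1}c_{j_2m_2}$. Also $c_{j+1,m}\le c_{jm}$. The claims follow from Leibniz' rule.

(b) In degree $j$, the operator $\partial_\ell$ is nilpotent and has norm at most $j/4$. This gives the bounds on $\T^{\pm1}$. In an eigenbasis of $\mathsf S$, $\mathcal T$ becomes $1+\frac j2+(y\mp1)\py-\partial_\ell$. The inverse of $1+\frac j2+(y\mp1)\py$ on $C^\infty(\R)$ is
\[
f\mapsto\int_0^1\sigma^{j/2}f(y_\sigma)\,d\sigma,\qquad y_\sigma:=\pm(1-\sigma)+\sigma y .
\]
Since $w(y_\sigma)\ge\sigma w(y)$, its norm is at most $\int_0^1\sigma^{j/2-3/4}d\sigma=(\frac j2+\frac14)^{-1}$. A Neumann series in $\partial_\ell$ then gives the bound $4/(1+j)$.

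(c) Since $e_1\le2\nu$, the constraint $l\le j$ is preserved. Since $e_3\le2\nu$,
\[
\frac{c_{j+2\nu,m}}{c_{j,m+e_3}}=\lambda^{2\nu}\Big(\frac{(j+2\nu)!}{j!}\Big)^{1/2}\Big(\frac{(j+m+e_3)!}{(j+m+2\nu)!}\Big)^{5/4}\le C_\nu\lambda^{2\nu}(1+j)^{e_3-\nu}.
\]
The operator $\T^{e_2}$ costs a further factor $(1+j)^{e_2}$.
\end{proof}

\subsection{The formal solution}
Take $\theta=t\phi(y)+\ell G(y)$ with $G=\Gamma A^2$. The function $\Gamma$ is chosen in Step 4, independently of $\delta$ and $\lambda$. Differentiation term by term gives, for $f$ independent of $\theta$,
\begin{equation}\label{derivs}
\begin{aligned}
\px(h^{j_0}fe^{in\theta})&=h^{j_0}e^{in\theta}\big[ink+h^2(\py+in\ell G')\big]f,\\
\pt(h^{j_0}fe^{in\theta})&=h^{j_0}e^{in\theta}\big[-in\omega+h^2\big(\T-\tfrac{j_0}2-y\py+in(G-\ell yG')\big)\big]f .
\end{aligned}
\end{equation}
Let $n\ne0$ and $j_0\le3$. By Lemma \ref{lem:alg}, the brackets act on $\cA_K$ as $ink$ and $-in\omega$, plus operators of norm $O(\lambda^2|n|)$ that raise the degree.

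We say that an operator on $\cA_K$ is \emph{regular} if it is bounded uniformly for small $\lambda,\delta$, and is the sum of an operator raising the degree and of the multiplication by an analytic function independent of $\Gamma$ and $A$. The latter is its \emph{principal part}.

We solve $\mathcal F(U)=0$ in the form
\[
U=h\mathcal X+h^2Z,\qquad\mathcal X=Xe^{i\theta}+\bar Xe^{-i\theta},\qquad Z=\sum_{|n|\ne1}Z_ne^{in\theta}\in\cA .
\]
Here $X=(X^1,X^2)\in\cA_K$ is independent of $\theta$. We require that $Z_{-n}=\bar Z_n$, that $Z_n\in\cA_K$ for $n\ne0$, and that $Z^{(j)}$ contain only modes $|n|\le j+2$. Then $B(U,U)=h^2F$, where
\[
F:=B(\mathcal X+hZ,\mathcal X+hZ),\qquad F_1=hH,\qquad H:=\big(2B(\mathcal X,Z)+hB(Z,Z)\big)_1 .
\]
Both $F$ and $H$ are bounded quadratic functions of $(X,Z)$. We have $H\in\cA_K$ and $F_n\in\cA_K$ for $n\neq0$, and $F^{(j)}$ contains only modes $|n|\le j+2$. By conjugation, it suffices to solve the modes $n\ge0$ of the equation.

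\medskip
\noindent\textbf{Step 1. The modes $n\ge2$.}
The matrix $\mathcal L_n:=\mathcal L(-in\omega,ink)$ has purely imaginary entries of size $O(n^3)$, and
\[
\det\mathcal L_n=n^2k^2(1+n^2k^2)^2\big(s(nk)^2-s(k)^2\big).
\]
By \eqref{nonres} and Cauchy's estimates, $\mathcal L_n^{-1}$ has norm $O(n^{-3})$ on $\cA_K$. By \eqref{derivs}, $\mathcal L(\pt,\px)$ acts on $Z_n$ as $\mathcal L_n+O(\lambda^2n^3)$. For small $\lambda$ it can be inverted by a Neumann series, uniformly in $n$. The equation of mode $n$ is therefore
\begin{equation}\label{eqn}
Z_n=\mathcal R_nF_n,
\end{equation}
where the $\mathcal R_n$ are regular, uniformly in $n$. Their principal parts $-ink\,\mathcal L_n^{-1}$ are real.

\medskip
\noindent\textbf{Step 2. The mode $n=0$.}
Here $\px=h^2\py$, and $\Lambda=1-h^4\py^2$ is invertible on $\cA$ by Lemma \ref{lem:alg}(c). We have
\[
\mathcal L=\Lambda(\pt+\mathsf S\px)+\mathsf M\px^3,\qquad\mathsf M:=\begin{pmatrix}0&1-\alpha\\1-\gamma&0\end{pmatrix}.
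\]
Apply $\Lambda^{-1}=1+\px^2\Lambda^{-1}$ to the equation and divide by $h^4$. We obtain
\begin{equation}\label{eq0}
Z_0=\mathcal T^{-1}\py F_0+\mathcal T^{-1}h^4\py^3\Lambda^{-1}(\mathsf MZ_0+F_0).
\end{equation}
The operator $\mathcal T^{-1}h^4\py^3$ has norm $O(\lambda^2)$.

The first term in \eqref{eq0} does not lose a derivative. To see this, write $F_0=F^K+h^2B(Z_0,Z_0)$, where $F^K\in\cA_K$. The operator $\mathcal T^{-1}h^2\py$ is bounded. Since $\pm1\notin K$, we can set $g:=(y-\mathsf S)^{-1}F^K\in\cA_K$. Then $\py F^K=\mathcal Tg+\T g$, so that
\begin{equation}\label{mean}
\mathcal T^{-1}\py F^K=g+\mathcal T^{-1}\T g .
\end{equation}
By Lemma \ref{lem:alg}(b), this is a bounded function of $F^K$.

\medskip
\noindent\textbf{Step 3. The mode $n=1$.}
On this mode, $\px$ and $\Lambda_\alpha$ have regular inverses. The first row of the system therefore reads
\begin{equation}\label{eq1a}
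X^2=\mathcal RX^1+X',\qquad X'=\mathcal R'h^2H .
\end{equation}
Here $\mathcal R$ and $\mathcal R'$ are regular, and the principal part of $\mathcal R$ is $(1+k^2)\omega/(k(1+\alpha k^2))=r$. Given the first row, the second is equivalent to the equation obtained by eliminating $u$:
\begin{equation}\label{scalar}
\mathsf p(D_t,D_x)(hX^1e^{i\theta})=\Lambda_\alpha\px^2(h^3H^2e^{i\theta})-\Lambda\pt\px(h^3H^1e^{i\theta}).
\end{equation}
Here $H=(H^1,H^2)$, $(D_t,D_x)=-i(\pt,\px)$, and $\mathsf p(\tau,\xi):=(1+\xi^2)^2(\omega(\xi)^2-\tau^2)$ is a polynomial. The operators on the right are regular, with real principal parts.

Let $\Phi:=t\phi(x/t)$. Conjugation by $e^{i\Phi}$ replaces $D_x$ by $k-ih^2\py$, and $D_t$ by $-\omega-ih^2(\T-y\py)$. Expanding in powers of $h^2$, we get
\[
e^{-i\Phi}\mathsf p(D_t,D_x)e^{i\Phi}=\mathsf p-i(\mathsf p_\tau\pt+\mathsf p_\xi\px)-\tfrac i2\operatorname{tr}(\mathsf p''\Phi'')+\cdots,
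\]
where $\mathsf p$ and its derivatives are evaluated at $(-\omega,k)$. The omitted terms are finitely many, of the form $g(y)h^{2\nu}\T^{e_2}\py^{e_3}$ with $g$ analytic, $\nu\ge2$ and $e_2+e_3\le\nu$.

Put $\mathbf v:=(-y,1)$. Differentiating $\mathsf p(-\omega(\xi),\xi)=0$ twice gives
\[
\mathsf p=0,\qquad\mathsf p_\xi=y\,\mathsf p_\tau,\qquad\mathsf p''(\mathbf v,\mathbf v)=\omega''(k)\,\mathsf p_\tau .
\]
Moreover $\Phi''=t^{-1}k'\,\mathbf v\otimes\mathbf v$ and $k'\omega''(k)=1$. The displayed terms thus add up to $-i\mathsf p_\tau h^2(\T+\frac12)$, with $\mathsf p_\tau=2\omega(1+k^2)^2>0$.

A further conjugation by $he^{i\ell G}$ replaces $\T$ by $\T-\frac12+iG$, and $\py$ by $\py+i\ell G'$. After division by $-i\mathsf p_\tau h^3e^{i\theta}$, equation \eqref{scalar} becomes
\begin{equation}\label{transport}
\T X^1=-iGX^1-\mathcal SX^1+i\mathcal R''H .
\end{equation}
Here $\mathcal R''$ is regular, with a real principal part $\mathcal R''_0$. The operator $\mathcal S$ is a finite sum of terms $g(y)M$, with $M$ as in Lemma \ref{lem:alg}(c) and $g$ in $\mathcal G$, uniformly for $\delta\le1$. Hence $\T^{-1}\mathcal S$ has norm $O(\lambda^2)$.

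Let $\mathsf P_+$ remove the part of degree $0$. We replace \eqref{transport} by
\begin{equation}\label{eq1b}
X^1=A+\T^{-1}\mathsf P_+\big(-iGX^1-\mathcal SX^1+i\mathcal R''H\big).
\end{equation}

\medskip
\noindent\textbf{Step 4. Fixed point.}
Define the real analytic functions
\[
z_0:=2(y-\mathsf S)^{-1}B(\mathbf e,\mathbf e),\qquad z_2:=-2ik\,\mathcal L_2^{-1}B(\mathbf e,\mathbf e),\qquad\Gamma:=2\mathcal R''_0B(\mathbf e,z_0+z_2).
\]
In the unknown $\mathbf Y=(X^1,X',Z)$, equations \eqref{eqn}, \eqref{eq0}, \eqref{eq1a} and \eqref{eq1b} take the form
\[
\mathbf Y=(A,0,0)+\mathcal K\mathbf Y+\mathcal Q(\mathbf Y,\mathbf Y).
\]
Here $\|A\|_\cA\lesssim\delta$, the operator $\mathcal K$ has norm $O(\lambda^2+\delta^2)$, and $\mathcal Q$ is a uniformly bounded real-bilinear map. The right side preserves the conditions imposed on supports and modes. For small $\lambda$ and $\delta$, the contraction principle gives a solution.

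It remains to recover \eqref{transport} in degree $0$. From \eqref{eq1b} and \eqref{eq1a} we get $X^{(0)}=A\mathbf e$. Then \eqref{eqn}, \eqref{eq0} and \eqref{mean} give $Z_2^{(0)}=A^2z_2$ and $Z_0^{(0)}=A^2z_0$. Hence $(\mathcal R''H)^{(0)}=\Gamma A^3=GA$. Both sides of \eqref{transport} thus vanish in degree $0$, and $U$ is a formal solution of $\mathcal F(U)=0$.

\subsection{Truncation}
Now fix $\lambda$ and $\delta$; constants may depend on them. We have $U=\sum_{j\ge1}U^{(j)}$, where $U^{(1)}$ is the leading term in \eqref{asym} and $U^{(j)}$ contains only modes $|n|\le j$. By the definition of $\cA$, the coefficients satisfy
\[
\sum_{l,n}\|w^{m+3/4}\py^mU_{jln}\|_{L^\infty}\le C^jj!^{3/4},\qquad m\le3 .
\]
We now regard each $U^{(j)}$ as a real function of $(t,x)$, $t\ge e$, and set $S_N:=\sum_{j\le N}U^{(j)}$.

By \eqref{derivs}, a derivative in $t$ or $x$ raises the degree by $0$ or $2$. It costs at most a factor $Cj$ and one derivative $\py$ or $y\py$. Since $\mathcal F(U)=0$ formally, $\mathcal F(S_N)$ only contains degrees $N<j\le2N+6$. Put
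\[
\Theta_j(t):=(C_1t^{-1/2}\log t)^j\,j!^{3/4}.
\]
We have $j_1!j_2!\le(j_1+j_2)!$ and $\|w(x/t)^{-3/4}\|_{L^2_x}=C\sqrt t$. Hence, for $C_1$ large,
\[
\|U^{(j)}\|_{L^\infty}+t^{-1/2}\|U^{(j)}\|\le\Theta_j,\qquad\|\mathcal F(S_N)\|_{L^2}\le\sqrt t\sum_{N<j\le2N+6}\Theta_j .
\]

Let $t_N:=N^{7/4}$. For $N$ large, $t\in[t_N,t_{N+1}]$ and $0\le j\le2N+6$, we have $\Theta_{j+1}/\Theta_j\lesssim N^{-1/8}\log N$, and this ratio is at most $e^{-2}$. On $[t_N,t_{N+1}]$, it follows that
\begin{gather}
\|\mathcal F(S_N)\|_{L^2}+\|S_{N+1}-S_N\|\le e^{-N},\label{residual}\\
\|S_N\|_{L^\infty}\lesssim t^{-1/2},\qquad\|S_N-U^{(1)}\|\lesssim t^{-1/2}\log^2t .\label{size}
\end{gather}
Define $U_{\rm app}:=S_N$ on $[t_N,t_{N+1})$. Then $\limsup_{t\to\infty}\|U_{\rm app}(t)\|\le C_2\delta$, with $C_2$ independent of $\delta$.

\subsection{End of the proof of Proposition \ref{prop:wave}}
The linear flow preserves the norm $\|U\|_*^2:=\|m_\alpha u\|_{L^2}^2+\|m_\gamma\eta\|_{L^2}^2\simeq\|U\|^2$, and $\Lambda^{-1}\px$ maps $L^2$ into $H^1$. So, if $\mathcal F(U)=0$ and $S$ is a smooth approximate solution or another exact solution,
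\begin{equation}\label{energy}
\Big|\frac d{dt}\|U-S\|_*\Big|\lesssim\big(\|S\|_{L^\infty}+\|U-S\|_*\big)\|U-S\|_*+\|\mathcal F(S)\|_{L^2}.
\end{equation}

For $M$ large, let $U_M$ be the solution with $U_M(t_M)=U_{\rm app}(t_M)$. It is global because $\delta$ is small. Let $R:=U_M-U_{\rm app}$. We integrate \eqref{energy} backward from $t_M$, adding the jumps of $U_{\rm app}$ at the times $t_N$. As long as $\|R\|_*\le t^{-1/2}$, \eqref{residual} and \eqref{size} give
\[
\|R(t)\|_*\le C\sum_{N'\ge N}e^{C\sqrt{t_{N'+1}}}\,t_{N'+1}\,e^{-N'},\qquad t\in[t_N,t_{N+1}),\quad N<M .
\]
Since $\sqrt{t_N}=N^{7/8}=o(N)$, the right side is at most $e^{-N/2}$ for $N\ge N_0$, with $N_0$ independent of $M$. For $N_0$ large, this bound and the jumps are much smaller than $t^{-1/2}$. The bootstrap therefore closes:
\begin{equation}\label{close}
\|U_M(t)-U_{\rm app}(t)\|_*\le e^{-N/2},\qquad t\in[t_N,t_{N+1}),\quad N_0\le N<M .
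\end{equation}

Let $M'>M$. By \eqref{close}, $\|U_{M'}(t_M)-U_M(t_M)\|_*\le e^{-M/2}$. On $[t_{N_0},t_M]$, both solutions are $O(t^{-1/2})$ in $L^\infty$, and so is their difference in $H^1\times H^1$. Applying \eqref{energy} with $S=U_M$, we obtain
\[
\sup_{[t_{N_0},t_M]}\|U_{M'}-U_M\|_*\le e^{C\sqrt{t_M}-M/2}\longrightarrow0\qquad(M\to\infty).
\]
Thus $U_M$ converges to a solution $U$ on $[t_{N_0},\infty)$, which satisfies \eqref{close} for every $N\ge N_0$. Together with \eqref{size}, this gives \eqref{asym}. In particular $\|U(t)\|\le2C_2\delta$ for large $t$. By \eqref{bound}, $U$ is global and $\|U(0)\|\lesssim\delta$. Proposition \ref{prop:wave} and Theorem \ref{TH3} are proved.

\subsection{Proof of Theorem \ref{TH0}}
If $I\cap V=\emptyset$, every compact $K\subset I$ is at positive distance from $V$, and Theorem \ref{TH1} applies.

If $I$ meets $V$, choose a bounded open interval $I'$ meeting $V$ whose closure $K$ lies in $I$. When $(a,c)\ne(-b,-b)$, Theorem \ref{TH3} provides arbitrarily small solutions that do not decay in $tK$. When $a=c=-b$, we have $V=\{\pm1\}$. Take any small nonzero solution with $\eta$ even and $u$ odd. By Theorem \ref{TH1} and symmetry, it decays outside $tK\cup(-tK)$ and has the same norm on $tK$ and on $-tK$. By \eqref{bound}, it does not decay in $tK$.

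The assertions on $v^*$ and $v_*$ were proved in Lemma \ref{lem:group}. \qed

\end{document}
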